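# A short proof of relative $C_1$ descent for finite orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a $C_2$-cofinite vertex operator algebra of CFT type, not necessarily simple, and let $G$ be a finite group of automorphisms. Gu and Sun proved that $V^G$ is $C_2$-cofinite whenever $V$ is $C_1$-cofinite as a $V^G$-module. We give a short, purely formal proof. The key step is that the product of $|G|$ copies of a two-point function satisfies an explicit differential equation with constant coefficients. A supplement recovers their results on permutation orbifolds without computer calculation.

## 1. Introduction

Throughout, $V=\bigoplus_{m\ge0}V_m$ is a complex vertex operator algebra of CFT type, with $Y(a,z)=\sum_k a_kz^{-k-1}$ and $D=L(-1)$. Let $G$ be a finite group of automorphisms of $V$, and put $n=|G|$ and $U=V^G$. A subscript $+$ denotes the part of positive weight. Set

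$$C_1^U(V)=\operatorname{span}\{u_{-1}b: u\in U_+,\ b\in V\},\qquad C_q(V)=\operatorname{span}\{a_{-q}b:a,b\in V\}\quad(q\ge2).$$

**Theorem A** (Gu–Sun [GS, Theorem 1.1.1]). *If $V$ is $C_2$-cofinite and $\dim V/C_1^U(V)<\infty$, then $U$ is $C_2$-cofinite.*

### Previous results

For simple $C_2$-cofinite $V$, the conclusion holds without the $C_1$ hypothesis. Miyamoto [M1] proved this for solvable $G$. Riesen [R] proved it for all finite $G$, as a consequence of his description of the associated variety of $V^G$. He uses simplicity to insert $(n-1)(2n-1)$ auxiliary pairs of fields, computes the support of a system of differential equations, and then gives a separate nilpotence argument. His theorem does not contain Theorem A, where $V$ need not be simple.

The only proof of Theorem A known to me is that of [GS]. Its main step shows that certain two-point functions are Laurent polynomials. By comparing expansions of averaged four-point functions, Gu and Sun prove that the two-point functions span a finite field extension of $\mathbb C(z)$. They then use Puiseux expansions and analytic continuation of a differential system [GS, §§2.5, 2.6, 3.3].

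### What is new

We replace that step by a tensor power argument (Proposition 4). It uses no algebraic functions, analysis or auxiliary fields. It also needs neither simplicity nor either finiteness hypothesis. A single lemma (Lemma 5) then serves to prove both finite generation and nilpotence. Sections 2 and 3 contain the entire proof of Theorem A.

The following ingredients come from earlier work, and all are proved below.

- Lemma 1 is Benson's identity from the proof of Noether's bound [F]. The tensor statement also appears in [R, Lemma 4.2].
- Lemma 2 is a standard form of associativity. It and Lemma 3(a) are in [R, §3]. A four-point version of Lemma 3(b) is [GS, Lemma 3.3.8].
- Section 3 condenses the reduction, eigenvalue and character arguments of [GS], which build on [H, M2].

Section 4 is not needed for Theorem A. It verifies the $C_1$ hypothesis by a shortened form of Riesen's argument, and so recovers the other main results of [GS].

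### Tools

Besides the basic identities for vertex operators [LL] and the Nullstellensatz, the proof of Theorem A uses two facts.

- [Z] The quotient $R=U/C_2(U)$ is a graded commutative associative algebra under $u_{-1}v$, with $R_0=\mathbb C$.
- [GN] If $V$ is $C_2$-cofinite, then $\dim V/C_q(V)<\infty$ for every $q\ge2$.

Define $\pi:V\to R$ by $\pi(b)=\frac1n\sum_{g}gb+C_2(U)$. This map is graded, surjective and $G$-invariant. Averaging commutes with the modes of $U$, and $(Du)_{-k}=k\,u_{-k-1}$. Hence

$$\pi(u_{-1}b)=\pi(u)\pi(b),\qquad \pi(u_{-k}b)=0\qquad(u\in U,\ b\in V,\ k\ge2).\tag{1}$$

A *character* of $R$ is a unital algebra homomorphism $R\to\mathbb C$, not assumed graded. Linear maps are applied to formal series coefficientwise.

## 2. Two-point functions are Laurent polynomials

Let $W$ be a $G$-module and $I$ a set of slots of $W^{\otimes k}$. Call a tensor *$I$-invariant* if it is fixed when $G$ acts diagonally on the slots in $I$ and trivially on the others.

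**Lemma 1.** *Every tensor in $W^{\otimes n}$ is a sum of $I$-invariant tensors, with $I$ ranging over nonempty sets of slots.*

*Proof.* Write $G=\{g_1,\dots,g_n\}$. For $a^1,\dots,a^n\in W$,

$$\sum_{h\in G}(a^1-hg_1a^1)\otimes\cdots\otimes(a^n-hg_na^n)=0,$$

because for each $h$ some $hg_i$ equals $1$. Expand, and collect terms according to the set $I$ of slots in which $hg_ia^i$ is chosen. After summation over $h$, the term for $I$ is $I$-invariant. The term for $I=\varnothing$ is $n\,a^1\otimes\cdots\otimes a^n$. ∎

Now let $W\subset V$ be finite-dimensional and $G$-stable. Choose an even $N\ge0$ such that $(z_1-z_2)^N[Y(a,z_1),Y(b,z_2)]=0$ for all $a,b\in W$. Define a $G$-equivariant linear map $\Phi$ on each $W^{\otimes k}$ by

$$\Phi(a^1\otimes\cdots\otimes a^k)(z)=\prod_{i<j}(z_i-z_j)^N\;Y(a^1,z_1)\cdots Y(a^k,z_k)\mathbf 1 .$$

By locality, this is unchanged when the pairs $(a^i,z_i)$ are permuted. It has no negative powers of $z_k$, and therefore none of any $z_i$. So it lies in $V[[z_1,\dots,z_k]]$.

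Write $x=(x_1,\dots,x_k)$, $y=(y_1,\dots,y_l)$ and $x+t=(x_1+t,\dots,x_k+t)$.

**Lemma 2.** *For $w\in W^{\otimes k}$ and $v\in W^{\otimes l}$, the following holds in $V((t))[[x,y]]$:*

$$\Phi(w\otimes v)(x+t,y)=\prod_{i,j}(t+x_i-y_j)^N\;Y\big(\Phi(w)(x),t\big)\,\Phi(v)(y).\tag{2}$$

*Proof.* Take $w=a^1\otimes\cdots\otimes a^k$ and put $A(x)=\prod_{i<j}(x_i-x_j)^N\,Y(a^1,x_1)\cdots Y(a^k,x_k)$. For $b\in V$ and large $M$, locality gives

$$\Psi(x,\zeta):=\prod_i(x_i-\zeta)^M A(x)Y(b,\zeta)\mathbf 1=\prod_i(x_i-\zeta)^M\,Y(b,\zeta)\Phi(w)(x).$$

The two expressions together show that $\Psi\in V[[x,\zeta]]$. Translation covariance gives $\Psi(x+t,\zeta+t)=e^{tD}\Psi(x,\zeta)$. Setting $\zeta=-t$ and using skew symmetry, we get

$$\Psi(x+t,0)=\prod_i(t+x_i)^M\,Y\big(\Phi(w)(x),t\big)b .$$

Since $A(x)b=(x_1\cdots x_k)^{-M}\Psi(x,0)$, this says that $A(x+t)b=Y(\Phi(w)(x),t)b$, where each $(t+x_i)^{-1}$ is expanded in $\mathbb C((t))[[x]]$. Apply this to each coefficient $b$ of $\Phi(v)(y)$ in the identity $\Phi(w\otimes v)(x,y)=\prod_{i,j}(x_i-y_j)^NA(x)\Phi(v)(y)$. ∎

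**Lemma 3.** *Let $Q$ be a vector space, and let $\varphi:V\to Q$ and $\lambda:U\to\mathbb C$ be linear maps with*

$$\varphi(u_{-1}b)=\lambda(u)\varphi(b),\qquad\varphi(u_{-j}b)=0\qquad(u\in U,\ b\in V,\ j\ge2).\tag{3}$$

*(a) If a tensor $T$ is $I$-invariant, then $\varphi\Phi(T)$ is killed by a power of $\sum_{i\in I}\partial_{z_i}$.*

*(b) If $w\in (W^{\otimes k})^G$, $v\in W^{\otimes l}$ and $d=Nkl$, then*

$$(\partial_{x_1}+\cdots+\partial_{x_k})^d\,\varphi\Phi(w\otimes v)(x,y)=d!\;\lambda\Phi(w)(x)\cdot\varphi\Phi(v)(y).$$

*Proof.* Take $w,v,d$ as in (b), put $\partial=\sum_i\partial_{x_i}$, and apply $\varphi$ to (2). The left side becomes $e^{t\partial}\varphi\Phi(w\otimes v)(x,y)$. On the right, the prefactor is monic of degree $d$ in $t$. Each coefficient $u$ of $\Phi(w)$ lies in $U$, so by (3),

$$\varphi(Y(u,t)b)\in\lambda(u)\varphi(b)+t^{-1}Q[t^{-1}].$$

Comparing coefficients of $t^d$ gives (b). Comparing coefficients of $t^{d+1}$ gives $\partial^{d+1}\varphi\Phi(w\otimes v)=0$. This proves (a), because after a permutation of slots an $I$-invariant tensor is a sum of such tensors $w\otimes v$. ∎

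**Proposition 4.** *For every character $\chi$ of $R$ and all $a,b\in V$, the series $\chi\pi(Y(a,z)b)$ is a Laurent polynomial.*

*Proof.* By (1), the maps $\varphi=\chi\pi$ and $\lambda=\varphi|_U$ satisfy (3). Let $W$ be spanned by the $G$-orbits of $a$ and $b$, and put $w=\frac1n\sum_g ga\otimes gb$. Since $\varphi$ is $G$-invariant,

$$f(z):=\varphi\Phi(w)(z,0)=z^N\varphi(Y(a,z)b).$$

We must show that the power series $f$ is a polynomial. Consider

$$H=\varphi\Phi(w^{\otimes n})(x_1,y_1,\dots,x_n,y_n).$$

Apply Lemma 1 to the $n$ slots carrying the variables $x_i$. By Lemma 3(a), for large $M$ the series $H$ is killed by $\Theta(\partial_{x_1},\dots,\partial_{x_n})$, where

$$\Theta(\xi_1,\dots,\xi_n)=\prod_{\varnothing\ne I\subset\{1,\dots,n\}}\Big(\sum_{i\in I}\xi_i\Big)^M .$$

By Lemma 3(b), used $n-1$ times, a differential operator with constant coefficients takes $H$ to $\prod_i\varphi\Phi(w)(x_i,y_i)$. Such operators commute, so $\Theta$ kills this product too. Setting all $y_i=0$ gives

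$$\Theta(\partial_{x_1},\dots,\partial_{x_n})\;f(x_1)\cdots f(x_n)=0.\tag{4}$$

Let $\mathbb C[\xi]$ act on $\mathbb C[[z]]$ by $\xi=d/dz$, and let $P$ generate the annihilator of $f$; a priori $P$ may be zero. The natural map $\mathbb C[[z]]^{\otimes n}\to\mathbb C[[x_1,\dots,x_n]]$ is injective. Hence the $\mathbb C[\xi_1,\dots,\xi_n]$-module generated by $f(x_1)\cdots f(x_n)$ is $(\mathbb C[\xi]/(P))^{\otimes n}$, and (4) says that

$$\Theta\in\big(P(\xi_1),\dots,P(\xi_n)\big).$$

So $P(\mu)=0$ implies $0=\Theta(\mu,\dots,\mu)=\prod_I(|I|\mu)^M$, that is, $\mu=0$. Thus $P$ is a nonzero multiple of a power of $\xi$, and $f$ is a polynomial. ∎

## 3. Proof of Theorem A

Assume the hypotheses of Theorem A, and put $F(a,b)=\pi(Y(a,z)b)\in R((z))$. For $u\in U$, the iterate and commutator formulas, together with (1), give

$$\begin{aligned}
F(u_{-1}a,b)&=\pi(u)F(a,b)+\sum_{j\ge0}z^{-j-1}F(a,u_jb),\\
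F(a,u_{-1}b)&=\pi(u)F(a,b)+\sum_{j\ge0}(-z)^{-j-1}F(u_ja,b).
\end{aligned}$$

The sums are finite. If $u,a,b$ are homogeneous and $u\in U_+$, every pair of arguments on the right has smaller total weight than the pair on the left.

Choose a finite set $S$ of homogeneous vectors spanning $V$ modulo $C_1^U(V)$. List the series $F(s,s')$, for $s,s'\in S$, as $F_1,\dots,F_r$. Induction on total weight gives

$$F(a,b)\in R[z^{-1}]F_1+\cdots+R[z^{-1}]F_r\qquad\text{for all }a,b\in V.\tag{5}$$

**Lemma 5.** *Let $J$ be an ideal of $R$, not necessarily graded, that contains all but finitely many coefficients of each $F_i$. Then $R_m\subset J$ for all large $m$.*

*Proof.* Choose $q\ge2$ such that, in each $F_i$, the coefficients of $z^k$ with $k\ge q-1$ lie in $J$. By (5), the same holds for every $F(a,b)$. The coefficient of $z^{q-1}$ in $F(a,b)$ is $\pi(a_{-q}b)$, so $\pi(C_q(V))\subset J$. The graded subspace $C_q(V)$ has finite codimension, so it contains $V_m$ for all large $m$. ∎

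We apply Lemma 5 twice.

**Finite generation.** If $F_i=F(s,s')$, put $e_i=\operatorname{wt}s+\operatorname{wt}s'$. Then $F_i=\sum_{m\ge0} f_{i,m}z^{m-e_i}$ with $f_{i,m}\in R_m$. Since $dF_i/dz=F(Ds,s')$, (5) gives

$$dF_i/dz=\sum_jA_{ij}F_j,\qquad A_{ij}\in R[z^{-1}].$$

Let $c_{ij}\in\mathbb C$ be the weight zero component of $A_{ij}|_{z=1}$. Take $m$ larger than all weights occurring in the $A_{ij}$. Projecting the equation onto $R_m$ and then setting $z=1$ gives

$$(m-e_i)f_{i,m}\equiv\sum_jc_{ij}f_{j,m}\pmod{R_+^2}.$$

A large $m$ is not an eigenvalue of the fixed matrix $(e_i\delta_{ij}+c_{ij})$, and then all $f_{i,m}$ lie in $R_+^2$. Lemma 5 with $J=R_+^2$ gives $R_m\subset R_+^2$ for all large $m$. Each $R_m$ is finite-dimensional, so $R$ is generated by finitely many homogeneous elements of positive weight.

**Nilpotence.** Let $\alpha$ be one of these generators and $\chi$ any character of $R$. By Proposition 4, Lemma 5 applies to $J=\ker\chi$. Hence $\chi(\alpha)^k=\chi(\alpha^k)=0$ for large $k$. Thus every character vanishes on $\alpha$, and $\alpha$ is nilpotent by the Nullstellensatz.

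A commutative algebra generated by finitely many nilpotent elements is finite-dimensional. So $\dim R<\infty$, which proves Theorem A. ∎

## 4. Supplement: verifying the hypothesis

Ideals of $V$ are graded, so every proper ideal lies in $V_+$. Hence $V$ has a unique maximal ideal $\mathfrak m$, and $G$ acts on the simple quotient $\bar V=V/\mathfrak m$.

**Theorem B.** *Suppose that $V$ is $C_2$-cofinite and that $G$ acts faithfully on $\bar V$. Then $\dim V/C_1^U(V)<\infty$, and so $U$ is $C_2$-cofinite.*

For simple $V$, the $C_2$-cofiniteness is Riesen's theorem. Identity (6) below, and the use of Noether's bound and of auxiliary fields, are also his [R]. Lemma 3(b) lets us use only $n$ auxiliary fields and omit his support computation.

We need two more standard facts.

- [LL, §4.5] If $b$ is a nonzero vector in a simple vertex operator algebra, then the vectors $a_kb$ span the algebra, and $Y(a,z)b\ne0$ for every $a\ne0$.
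- [Li] There is a filtration $V=V^{(0)}\supset V^{(1)}\supset\cdots$ by graded subspaces stable under automorphisms, with $V^{(1)}=C_2(V)$ and $V^{(p)}\cap V_m=0$ for $p>m$. The operations $a_{-1}b$ and $D$ make $\operatorname{gr}V=\bigoplus_pV^{(p)}/V^{(p+1)}$ a commutative associative differential algebra, generated as such by $V/C_2(V)$.

*Proof of Theorem B.* Let $\varphi:V\to Q=V/C_1^U(V)$ be the quotient map, and let $\epsilon:V\to V_0=\mathbb C$ be the projection. Then (3) holds with $\lambda=\epsilon|_U$.

*Step 1: an auxiliary tensor.* For each $g\ne1$ choose $a^g\in V$ with $a^g-ga^g\notin\mathfrak m$. Fix an order on these $g$, and put $\delta=\bigotimes_{g\ne1}(a^g-ga^g)$. By the first fact, applied to $\bar V$, there is $b\in V$ with

$$\epsilon\Big(Y(b,z)\prod_{g\ne1}Y(a^g-ga^g,z_g)\mathbf 1\Big)\ne0 .$$

Take $W=V_0\oplus\cdots\oplus V_{m_0}$ large enough to contain $b$ and all $a^g$, and to span $V$ modulo $C_2(V)$. Let $w\in(W^{\otimes n})^G$ be the $G$-average of $b\otimes\delta$.

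The prefactor in $\Phi$ is invertible in the field of iterated Laurent series. Hence $\rho:=\epsilon\Phi(w)=\epsilon\Phi(b\otimes\delta)$ is nonzero. It is a polynomial, because the coefficients of $\Phi(w)$ of total degree greater than $N\binom n2$ lie in $V_+$.

*Step 2: $\varphi\Phi(v)$ is a polynomial for every $v\in W^{\otimes l}$.* For $c\in W$,

$$\delta\otimes c=\sum_{h\in G}\Big(\bigotimes_{g\ne1}(ha^g-ga^g)\Big)\otimes hc,\tag{6}$$

since the terms with $h\neq1$ vanish. Expanding as in Lemma 1 writes $\delta\otimes c$ as a sum of $I$-invariant tensors, with every $I$ containing the slot of $c$. The same is then true of $g\delta\otimes c=g(\delta\otimes g^{-1}c)$ for each $g\in G$.

Fix $j\le l$. It follows that $w\otimes v$ is a sum of $I$-invariant tensors, with each $I$ consisting of the $j$th slot of $v$ and some slots of $w$. By Lemma 3(a), for large $M$ the operator

$$\Theta_j=\prod_{K\subset\{1,\dots,n\}}\Big(\partial_{y_j}+\sum_{i\in K}\partial_{x_i}\Big)^M$$

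kills $\varphi\Phi(w\otimes v)(x,y)$. By Lemma 3(b), it kills $\rho(x)\,\varphi\Phi(v)(y)$. Some derivative of $\rho$ is a nonzero constant, so $\Theta_j$ also kills $\varphi\Phi(v)(y)$. On this series $\Theta_j$ acts as a power of $\partial_{y_j}$. As $j$ was arbitrary, $\varphi\Phi(v)$ is a polynomial.

*Step 3: $Q$ is spanned by the words $a^1_{-k_1}\cdots a^l_{-k_l}\mathbf 1$ with $a^i\in W$, $k_i\ge1$ and $0\le l<n$.* The algebra $\operatorname{gr}V$ is generated by the derivatives of the classes of vectors in $W\cap V_+$. By Lemma 1, a product of $n$ such generators lies in the ideal generated by the invariants of positive weight. These invariants lift to $U_+$ by averaging.

Hence each vector of $V^{(p)}\cap V_m$ is a combination of the stated words modulo $C_1^U(V)+(V^{(p+1)}\cap V_m)$. Descending induction on $p$ proves the claim.

*Step 4: conclusion.* By Step 2, the coefficients of the series $\varphi\Phi(v)$, for $v\in W^{\otimes l}$ and $0\le l<n$, span a finite-dimensional subspace $Q'\subset Q$. Reduce modulo $Q'$ and cancel the prefactor of $\Phi$. This shows that $Y(a^1,z_1)\cdots Y(a^l,z_l)\mathbf 1$ maps to zero in $(Q/Q')((z_1))\cdots((z_l))$ whenever $a^i\in W$ and $l<n$. By Step 3, $Q=Q'$. Theorem A now applies. ∎

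**Corollary.** *Let $V$ be $C_2$-cofinite of CFT type, and either simple or of nonzero central charge. Then $(V^{\otimes j})^G$ is $C_2$-cofinite for every $j\ge1$ and every $G\le S_j$.*

*Proof.* The case $V=\mathbb C$ is trivial. Otherwise $\dim\bar V>1$: this is clear for simple $V$, and for central charge $c\ne0$ it follows from $L(2)\omega=\frac c2\mathbf 1$. Tensor products of simple vertex operator algebras are simple [FHL, §4.7]. So the simple quotient of $V^{\otimes j}$ is $\bar V^{\otimes j}$, on which $S_j$ acts faithfully. Also $V^{\otimes j}/C_2(V^{\otimes j})$ is a quotient of the finite-dimensional space $(V/C_2(V))^{\otimes j}$. Apply Theorem B. ∎

The corollary contains the Virasoro criterion and the fivefold case of [GS, Theorem 1.1.2 and Corollary 1.1.3]. For simple $V$ it also follows from [R].

## References

[F] J. Fogarty, *On Noether's bound for polynomial invariants of a finite group*, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5–7.

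[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993), no. 494.

[GN] M. Gaberdiel and A. Neitzke, *Rationality, quasirationality and finite W-algebras*, Comm. Math. Phys. 238 (2003), 305–331.

[GS] Y. Gu and J. Sun, *$C_2$-cofiniteness of permutation orbifolds I: Relative $C_1$ descent*, arXiv:2611.06201.

[H] Y.-Z. Huang, *Differential equations and intertwining operators*, Commun. Contemp. Math. 7 (2005), 375–400.

[LL] J. Lepowsky and H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Progr. Math. 227, Birkhäuser, 2004.

[Li] H. Li, *Abelianizing vertex algebras*, Comm. Math. Phys. 259 (2005), 391–411.

[M1] M. Miyamoto, *$C_2$-cofiniteness of cyclic-orbifold models*, Comm. Math. Phys. 335 (2015), 1279–1286.

[M2] M. Miyamoto, *$C_1$-cofiniteness and fusion products for vertex operator algebras*, in Conformal Field Theories and Tensor Categories, Springer, 2014, 271–279.

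[R] A. Riesen, *Associated varieties of finite-group orbifolds*, arXiv:2611.03611.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996), 237–302.
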